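\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rank}{rank}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\X{\widetilde{M}}
\def\B{\mathcal{B}}
\def\NP{Nguy$\tilde{\hat{\mathrm{e}}}$n-Phan}

\title{Half dimensional collapse by steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avramidi and \NP{} built an analog of the rational Tits building for finite volume $n$-manifolds of bounded nonpositive curvature and showed that its dimension is less than $\lfloor n/2\rfloor$. We give a short proof of their theorem, by attaching a convex function to each point of the thin part and following its direction of steepest descent.
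\end{abstract}
\maketitle

\section{Introduction}
Consider a complete, noncompact Riemannian $n$-manifold $M$ of finite volume, with curvature $-1\leq K\leq 0$ and without arbitrarily short closed geodesics. For a point $x$ of the universal cover $\X$, let $\ell(x)$ be the least distance by which a nontrivial covering transformation moves $x$. The thin part is $\X_{<\epsilon}=\{\ell<\epsilon\}$, and $\X_{\leq\epsilon}$ is defined likewise.

For an arithmetic locally symmetric space, the thin part has the homotopy type of the rational Tits building, whose dimension is less than $\lfloor n/2\rfloor$. Avramidi and \NP{} \cite{AN} discovered that this bound holds without any symmetry. Their substitute for the building is a map to the boundary at infinity $\partial_\infty$ of $\X$. We give $\partial_\infty$ the angle metric $\angle=\min(\Td,\pi)$, where $\Td$ is the Tits metric, and prove their theorem in the following form.

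\begin{theorem}\label{analog}
Let $M$ be as above, and let $\epsilon>0$ be less than both the Margulis constant and the infimum of the lengths of closed geodesics. There is a $\pi_1M$-equivariant Lipschitz map $\rho\colon\X_{\leq\epsilon}\to(\partial_\infty,\angle)$ such that:
\begin{itemize}
\item[a)] Along the unit speed ray $[x,\rho(x))$ we have $\ell\leq\ell(x)$. The projection of this ray to $M$ eventually stays outside any given compact set, uniformly for $x$ in a compact set.
\item[b)] The image of $\rho$ has Hausdorff dimension at most $\lfloor n/2\rfloor-1$.
\end{itemize}
\end{theorem}

\begin{remark}
Restricting $\rho$ to $\partial\X_{<\epsilon}$ gives Theorem 1 of \cite{AN}.\footnote{Our condition on $\epsilon$ is the meaning of ``small'' fixed in \cite[\S3.3]{AN} and used throughout that paper. It implies that the thin part is a product with a ray, a fact we will not need.} There the rays are only required to stay in $\X_{<2\epsilon}$, and the dimension bound is stated for each simplex of a triangulation. Since $\Td$ is the path metric of $\angle$, the restriction is also Lipschitz from the path metric to $\Td$. Since $\angle$ dominates the visual metrics, the theorem holds for those too.
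\end{remark}

Theorems 2 and 4 and Corollary 3 of \cite{AN} follow. To state them together, write $\rank_{Ab}$ for the largest rank of an abelian subgroup and put
$$
k=\min\{\lfloor n/2\rfloor-1,\ \rank_{Ab}(\pi_1M)-1,\ \dim(\partial_\infty,\Td)\}.
$$

\begin{theorem}\label{factor}
Any map $\varphi\colon P\to\X_{<\epsilon}$ from a finite polyhedron is homotopic in $\X_{<\epsilon}$ to a map with image of dimension $\leq k$, and also to a map that factors through a polyhedron of dimension $\leq k$.
\end{theorem}

\begin{corollary}\label{homology}
$H_{>k}(\X_{<\epsilon})=0$. In particular, $H_{\geq\lfloor n/2\rfloor}(\X_{<\epsilon})=0$.
\end{corollary}

Products of punctured surfaces show that $\lfloor n/2\rfloor$ is sharp, and \cite{AN2} has further examples. Vanishing in degrees $\geq n-2$, for $n>2$, was proved earlier in \cite{A}.

\subsection*{What is borrowed}
The plan of the proof comes from \cite{AN}. One labels the thin part by chains of abelian groups, takes convex combinations of invariant functions, and plays the rank of a group against the length of a chain by a degree argument. The divergence argument in \ref{divergence} and the deduction of Theorem \ref{factor} are also theirs. The two claims in Section \ref{functions} adapt arguments from 3.9 and Appendix 3 of \cite{BGS}. The steepest direction at infinity of a convex function is studied in \cite{KLM,CL,H,HS}, and the proximal points we use to find it go back, in nonpositive curvature, to \cite{J}. Combining a monotonicity inequality with Brouwer degree is the classical device of Minty and Browder. We assume only the standard facts in Section \ref{setup} and basic topology, and no result of \cite{AN}.

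\subsection*{What is shorter}
The main saving is that one inequality, (\ref{monotone}) below, gives both the Lipschitz estimate and the dimension bound. It replaces the theory of Busemann simplices, their finite approximations and the Busemann cone \cite[\S\S9--12]{AN}. Next, we attach to an abelian group a function instead of a point at infinity. This removes the two-step center of mass and the Karlsson--Margulis lemma \cite[\S5]{AN}. Finally, $\rho$ is given by a formula, so we need neither a triangulation nor the tameness theorem of Gromov and Schroeder.

\section{Three problems and their solutions}
This section is motivation only. We want to push $x$ toward a point at infinity fixed by the isometries that are small at $x$, because they then remain small. These isometries normalize a natural chain of abelian groups $A_1<\dots<A_m$ containing parabolics, and $A_m$ has rank $r\geq m$.

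\medskip\noindent
\textbf{Choosing a direction.} Each $A_i$ preserves some Busemann functions. The \underline{problem} is to single out one of them canonically. The \underline{solution} is to take the supremum $f_i$ of all the suitable ones. It may not be a Busemann function, but it is convex and invariant, and it decreases linearly along some ray.

\medskip\noindent
\textbf{Interpolating.} The next \underline{problem} is that the chain varies with $x$. The \underline{solution} is to form $\sum t_if_i$ with weights depending on $x$, and to take its velocity $v_t$ of steepest descent at infinity. We keep the speed of $v_t$ as well as its direction, because then $v_t$ minimizes a strongly convex function.

\medskip\noindent
\textbf{Counting dimensions.} We want $r+m\leq n$ whenever all $m$ functions are needed to produce $v_t$. The \underline{problem} is to see in $\X$ an independence that is only known at infinity. The \underline{solution} is that strong convexity makes the slopes of the $f_i$ along $v_t$ depend monotonically on $t$. This is an inequality, so where it is strict it survives at a large finite distance. There it forces the $f_i$, together with $r$ coordinates along the orbits of $A_m$, to fill an open subset of $\R^{r+m}$.

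\section{Setup and notation}\label{setup}
Put $\Gamma=\pi_1M$ and $d_\gamma(x)=d(x,\gamma x)$, and fix a basepoint $o\in\X$. The group $\Gamma$ is countable and torsion free. Since the volume is finite, the thick part $\{\ell\geq\epsilon\}/\Gamma$ is compact. General references for this section are \cite{BGS,BH}.

\subsection{Nilpotent groups}\label{nilpotent}
By the Margulis lemma, there are constants $\mu_n$ and $I_n$ such that elements of $\Gamma$ that move a given point less than $\mu_n$ generate a group with a nilpotent subgroup of index $\leq I_n$. Fix $\epsilon'$ with $\epsilon<\epsilon'<\mu_n$.

The rank (Hirsch length) of a finitely generated nilpotent group $N<\Gamma$ equals its cohomological dimension \cite[VIII.2]{Br}, so it is at most $n$. Subgroups of $N$ are finitely generated, and those of full rank have finite index.

\subsection{Parabolics}\label{parabolics}
An element $\gamma\neq1$ is \emph{parabolic} if $d_\gamma$ does not attain its infimum, and \emph{axial} otherwise. By the choice of $\epsilon$, it is parabolic if $d_\gamma\leq\epsilon$ somewhere. Nonzero powers of a parabolic are parabolic, and the centralizer of an axial element $z$ has a homomorphism to $\R$ that is nonzero on $z$ \cite[II.6.8]{BH}. Hence, \emph{if a nilpotent group $N<\Gamma$ contains a parabolic, so does its center}. Indeed, either $N$ is abelian, or $[N,N]$ contains a nontrivial element central in $N$, and this element cannot be axial.

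\subsection{Convex functions}
If $\psi$ is convex on $[0,\infty)$, then $(\psi(R)-\psi(0))/R$ is nondecreasing in $R$. In particular, $\psi$ is nonincreasing if it is bounded above. The distance between two geodesics is convex, and so is $d_\gamma$. Thus $d_\gamma$ is nonincreasing along every ray whose endpoint is fixed by $\gamma$.

The closest point projection to a closed convex set $D$ is $1$-Lipschitz. The function $d(\cdot,D)$ is convex, and off $D$ it is $C^1$, with gradient the unit vector pointing away from the projection. The Hessian of $\frac12d(o,\cdot)^2$ is at least $1$. A Busemann function is $C^2$, its gradient is the unit vector pointing away from its center, and its Hessian lies between $0$ and $1$ because $-1\leq K\leq0$ \cite{HI}.

\subsection{Velocities at infinity}
Let $C$ be the set of asymptote classes of geodesic rays of any constant speed $\geq0$. For $v\in C$, write $|v|$ for the speed and $[x,v)_R$ for the position at time $R$ on the ray from $x$ in the class $v$. We identify $\partial_\infty$ with $\{|v|=1\}$. The metric
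$$
d_\infty(v,w)=\lim_{R\to\infty}d([x,v)_R,[y,w)_R)/R
$$
does not depend on $x,y$, and $d_\infty(v,w)^2=|v|^2+|w|^2-2|v||w|\cos\angle(v,w)$ by \cite[II.9.8]{BH}. So $v\mapsto v/|v|\in(\partial_\infty,\angle)$ is Lipschitz on $\{|v|\geq c\}$ for each $c>0$.

The \emph{slope} of a convex Lipschitz function $f$ on $\X$ is
$$
f^\infty(v)=\lim_{R\to\infty}f([x,v)_R)/R.
$$
It does not depend on $x$, and it is positively homogeneous and $\Lip(f)$-Lipschitz on $C$. By convexity,
\begin{align}
d([x,v)_R,[y,w)_R)&\leq d(x,y)+R\,d_\infty(v,w),\label{spread}\\
f([x,v)_R)&\leq f(x)+Rf^\infty(v).\label{slope}
\end{align}

\section{Abelian groups, or centers that last}\label{groups}
In this section we attach a weighted chain of abelian groups to each $x\in\X_{\leq\epsilon}$. For $\epsilon\leq s\leq\epsilon'$, let
$$
\Gamma_s(x)=\langle\gamma\in\Gamma\mid d_\gamma(x)\leq s\rangle,\qquad
N_s(x)=\langle\gamma^{I_n!}\mid\gamma\in\Gamma_s(x)\rangle,
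$$
and let $Z_s(x)$ be the center of $N_s(x)$. The groups $N_s(x)$ are finitely generated and nilpotent, contain parabolics, and increase with $s$. For fixed $x$, only finitely many of them are distinct. For $u>0$, collect the elements that stay central for a time $u$:
$$
A_u(x)=\langle Z_s(x)\cap Z_{s'}(x)\mid s,s'\in[\epsilon,\epsilon'],\ s'-s\geq u\rangle.
$$
These groups decrease with $u$ and are trivial for $u>\epsilon'-\epsilon$. Again only finitely many are distinct.\footnote{This is a continuous version of the abelianization map of \cite[\S4]{AN}. Part b) of the lemma is an interleaving, as in persistent homology.}

\begin{lemma}\label{centers}
Let $x,y\in\X_{\leq\epsilon}$ and $\delta=d(x,y)$.
\begin{itemize}
\item[a)] $A_u(x)$ is finitely generated, abelian, and normalized by $\Gamma_\epsilon(x)$.
\item[b)] $A_{u+4\delta}(x)\leq A_u(y)$.
\item[c)] $A_u(x)$ contains a parabolic if $u\leq u_0:=(\epsilon'-\epsilon)/n$.
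\end{itemize}
\end{lemma}
\begin{proof}
a) For $s\leq s'$, the group $Z_s(x)$ lies in $N_{s'}(x)$, so it commutes with $Z_{s'}(x)$. Each $Z_s(x)$ lies in $N_{\epsilon'}(x)$ and is normalized by $\Gamma_s(x)\geq\Gamma_\epsilon(x)$.

b) If $s'-s\geq u+4\delta$ then, since each $d_\gamma$ is $2$-Lipschitz,
$$
N_s(x)\leq N_{s+2\delta}(y)\leq N_{s'-2\delta}(y)\leq N_{s'}(x).
$$
An element central in both outer groups is central in both inner ones.

c) The $n+1$ groups $N_{\epsilon+iu_0}(x)$, $0\leq i\leq n$, have ranks between $1$ and $n$. So two consecutive ones, $N_s(x)\leq N_{s'}(x)$, have the same rank. By \ref{parabolics} there is a parabolic in $Z_{s'}(x)$. A positive power of it lies in $N_s(x)$, hence in $Z_s(x)\cap Z_{s'}(x)$.
\end{proof}

Two subgroups are \emph{virtually equivalent} if their intersection has finite index in both. Let $\mathcal A$ be the countable set of virtual equivalence classes of finitely generated abelian subgroups of $\Gamma$ that contain a parabolic. A \emph{chain} of length $m$ consists of distinct classes $[A_1],\dots,[A_m]\in\mathcal A$ with $A_1<\dots<A_m$. The ranks increase strictly along a chain, so
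\begin{equation}\label{rank}
\rank A_m\geq m.
\end{equation}
For $\alpha\in\mathcal A$, define the \emph{weight} $t_\alpha(x)$ to be the length of the interval $\{u>0\mid A_u(x)\in\alpha\}$. The classes of positive weight at $x$ form a chain.

\begin{lemma}\label{weights}
$\sum_\alpha t_\alpha(x)\geq u_0$ and $\sum_\alpha|t_\alpha(x)-t_\alpha(y)|\leq16(n+1)\,d(x,y)$.
\end{lemma}
\begin{proof}
The first inequality is Lemma \ref{centers} c). For the second, let $\delta=d(x,y)$. The rank of $A_u(x)$ jumps at no more than $n$ values of $u$. If $u$ is farther than $4\delta$ from these values and from $0$, then the outer groups in
$$
A_{u+4\delta}(x)\leq A_u(y)\leq A_{u-4\delta}(x)
$$
have equal rank, so $A_u(y)$ is virtually equivalent to $A_u(x)$. The remaining $u$ form a set of measure at most $8(n+1)\delta$, and each of them affects at most two weights.
\end{proof}

\section{A convex function for an abelian group with parabolics}\label{functions}
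The functions built here take the place of the centers of mass in \cite{AN}. Put $\kappa=1/(2n+2)$.

\begin{proposition}\label{vertex}
There are convex $1$-Lipschitz functions $f_\alpha$ on $\X$, for $\alpha\in\mathcal A$, such that:
\begin{itemize}
\item[a)] $f_\alpha$ is invariant under the centralizer in $\Gamma$ of every $A\in\alpha$.
\item[b)] $f_{g\alpha g^{-1}}-f_\alpha\circ g^{-1}$ is bounded for each $g\in\Gamma$.
\item[c)] For each chain $\alpha_1,\dots,\alpha_m$ there is $\xi\in\partial_\infty$ with $f_{\alpha_i}^\infty(\xi)\leq-\kappa$ for all $i$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $G_\alpha$ be the union of the centralizers of the members of $\alpha$. It is a group, because $\alpha$ is closed under finite intersections. Let $\B_\alpha$ be the set of Busemann functions $h$ with $h(o)=0$ such that
\begin{itemize}
\item $h$ is $G_\alpha$-invariant, and
\item $h$ is nonincreasing along every ray whose endpoint is fixed by $G_\alpha$.
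\end{itemize}

\smallskip\noindent
\textbf{Claim.} \emph{$\B_\alpha$ is not empty.}

Pick a parabolic $\gamma\in A\in\alpha$ and put $\gamma_j=\gamma^{j!}$. Since $d_{\gamma_j}$ does not attain its infimum, it has a nonempty closed sublevel set $D_j$ with $d(o,D_j)\geq j$. Let $h_j=d(\cdot,D_j)-d(o,D_j)$. Any $g\in G_\alpha$ commutes with $\gamma_j$ for large $j$, and then it preserves $h_j$. If $G_\alpha$ fixes $\eta\in\partial_\infty$, then so does $\gamma_j$, and $D_j$ contains a ray ending at $\eta$. So $h_j$ is bounded, hence nonincreasing, along every ray ending at $\eta$.

It remains to see that a subsequence of $h_j$ converges pointwise to a Busemann function. Let $p_j$ be the projection to $D_j$, and pass to a subsequence with $p_j(o)\to\zeta\in\partial_\infty$. Since $p_j$ is $1$-Lipschitz, $p_j(y)\to\zeta$ for every $y$. So $\nabla h_j\to\nabla h$ pointwise, where $h$ is the Busemann function centered at $\zeta$ with $h(o)=0$. Integrating along $[o,y]$ gives $h_j(y)\to h(y)$, and the claim follows.

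\smallskip
Now define
$$
f_\alpha=\sup\{h\mid h\in\B_\alpha\}.
$$
This function is finite, convex and $1$-Lipschitz, and it satisfies a). The members of $\B_{g\alpha g^{-1}}$ are the functions $h\circ g^{-1}-h(g^{-1}o)$ with $h\in\B_\alpha$, and $|h(g^{-1}o)|\leq d_g(o)$. This gives b). Part c) follows from the next claim.

\smallskip\noindent
\textbf{Claim.} \emph{Let $\B=\B_{\alpha_1}\cup\dots\cup\B_{\alpha_m}$ for a chain $\alpha_1,\dots,\alpha_m$. There is a ray from $o$ on which $h\leq-\kappa\,d(o,\cdot)$ for all $h\in\B$.}

Take $h\in\B_{\alpha_i}$ and $h'\in\B_{\alpha_j}$ with $i\leq j$. Then $G_{\alpha_j}\leq G_{\alpha_i}$, so $G_{\alpha_j}$ fixes the center of $h$, and $h'$ is nonincreasing along rays to that center. In other words, $\langle\nabla h,\nabla h'\rangle\geq0$ everywhere.

Given $y\in\X$, let $w$ be the shortest vector in the closed convex hull of $\{\nabla h(y)\mid h\in\B\}$. Then $\langle\nabla h(y),w\rangle\geq|w|^2$ for all $h\in\B$. By Carath\'eodory's theorem, $w$ is a convex combination of $n+1$ unit vectors with nonnegative inner products, so $1/(n+1)\leq|w|^2\leq1$. The Hessian bound now gives
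$$
h(\exp_y(-w))\leq h(y)-|w|^2+\tfrac12|w|^2\leq h(y)-\kappa\qquad\text{for all }h\in\B.
$$
Taking $j$ such steps from $o$, we reach a point $y_j$ with $d(o,y_j)\leq j$ and $h(y_j)\leq-\kappa j$ for all $h\in\B$. So $d(o,y_j)\to\infty$, and by convexity $h\leq-\kappa\,d(o,\cdot)$ on $[o,y_j]$. A subsequence of these segments converges to the required ray.
\end{proof}

\section{Steepest descent (mostly one inequality)}
Next we turn functions into velocities. For a convex Lipschitz function $f$ on $\X$ and $w\in C$, put
$$
E_f(w)=f^\infty(w)+\tfrac12|w|^2.
$$

\begin{lemma}\label{minimum}
$E_f$ has a unique minimum point $v(f)\in C$, and for all $w\in C$
\begin{equation}\label{strong}
E_f(w)\geq E_f(v(f))+\tfrac12d_\infty(v(f),w)^2.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $f(o)=0$. Identify $C$ with $T_o\X$ as a set and write $\exp=\exp_o$. For $R>0$, the function $\phi=Rf+\frac12d(o,\cdot)^2$ attains its minimum at some point $p=\exp(Rv_R)$. Since $\phi(p)\leq\phi(o)=0$, we have $|v_R|\leq2\Lip(f)$. Since $f$ is convex and $\frac12d(o,\cdot)^2$ has Hessian at least $1$,
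$$
\phi(y)\geq\phi(p)+\tfrac12d(p,y)^2\qquad\text{for all }y\in\X.
$$
Put $y=\exp(Rw)$ and divide by $R^2$. By monotonicity of difference quotients we get, for $0<S\leq R$,
$$
\frac{f(\exp Rw)}{R}+\frac{|w|^2}{2}\geq
\frac{f(\exp Sv_R)}{S}+\frac{|v_R|^2}{2}+\frac{d(\exp Sv_R,\exp Sw)^2}{2S^2}.
$$
Let $R\to\infty$ along a sequence for which $v_R$ converges in $T_o\X$, call the limit $v(f)$, and then let $S\to\infty$. This proves (\ref{strong}), which implies uniqueness.
\end{proof}

By uniqueness, $v(f\circ g^{-1})=g\,v(f)$ for $g\in\Gamma$, and $v(\lambda f)=\lambda v(f)$ for $\lambda>0$. Also $v(f)=v(f')$ if $f-f'$ is bounded.

\subsection{Comparing two functions}
Let $v=v(f)$ and $v'=v(f')$. Add (\ref{strong}) for $f$ at $w=v'$ to (\ref{strong}) for $f'$ at $w=v$. The squared speeds cancel, and we are left with
\begin{equation}\label{monotone}
d_\infty(v,v')^2\leq(f^\infty-f'^\infty)(v')-(f^\infty-f'^\infty)(v).
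\end{equation}
The right side is at most $\Lip(f-f')\,d_\infty(v,v')$, so
\begin{equation}\label{lipschitz}
d_\infty(v(f),v(f'))\leq\Lip(f-f').
\end{equation}

\subsection{The speed}
The function $\lambda\mapsto E_f(\lambda v(f))$ is least at $\lambda=1$, so
\begin{equation}\label{descent}
f^\infty(v(f))=-|v(f)|^2.
\end{equation}
If $f^\infty(\xi)\leq-a\leq0$ for some $\xi\in\partial_\infty$, then $-\frac12|v(f)|^2=\min E_f\leq E_f(a\xi)\leq-\frac12a^2$, and so $|v(f)|\geq a$. Thus, by Proposition \ref{vertex} c),
\begin{equation}\label{speed}
\Big|v\Big(\sum_is_if_{\alpha_i}\Big)\Big|\geq\kappa\sum_is_i
\qquad\text{for every chain $\alpha_1,\dots,\alpha_m$ and all $s_i\geq0$.}
\end{equation}

\section{The map $\rho$}
This section proves everything in Theorem \ref{analog} except part b).

\subsection{Construction}
For $x\in\X_{\leq\epsilon}$, set
$$
f_x=\sum_{\alpha\in\mathcal A}t_\alpha(x)f_\alpha,\qquad\rho(x)=\frac{v(f_x)}{|v(f_x)|}.
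$$
By Lemma \ref{weights}, (\ref{lipschitz}) and (\ref{speed}), the map $x\mapsto v(f_x)$ is Lipschitz and $|v(f_x)|\geq\kappa u_0$. So $\rho$ is well defined and Lipschitz.

\subsection{Equivariance}
For $g\in\Gamma$ we have $A_u(gx)=gA_u(x)g^{-1}$, so $t_{g\alpha g^{-1}}(gx)=t_\alpha(x)$. By Proposition \ref{vertex} b), the difference $f_{gx}-f_x\circ g^{-1}$ is bounded. Hence $\rho(gx)=g\rho(x)$.

\subsection{Staying thin}
Choose $\gamma\neq1$ with $d_\gamma(x)=\ell(x)$. It normalizes every $A_u(x)$ by Lemma \ref{centers} a), so $f_{\gamma x}=f_x$ and $\gamma\rho(x)=\rho(\gamma x)=\rho(x)$. Therefore $\ell\leq d_\gamma\leq\ell(x)$ along $[x,\rho(x))$.

\subsection{Divergence}\label{divergence}
Suppose the uniform divergence in Theorem \ref{analog} a) fails. Then there are $x_j\to x$ in $\X_{\leq\epsilon}$, $R_j\to\infty$ and $g_j\in\Gamma$ such that the sequence $g_jy_j$ is bounded, where $y_j=[x_j,\rho(x_j))_{R_j}$. By continuity and (\ref{descent}), $f_x^\infty(\rho(x_j))\to f_x^\infty(\rho(x))<0$. So (\ref{slope}) gives
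\begin{equation}\label{down}
f_x(y_j)\to-\infty.
\end{equation}

Choose $u>0$ so that $A=A_u(x)$ is as large as possible. The centralizer of $A$ preserves $f_x$, by Proposition \ref{vertex} a). For large $j$, Lemma \ref{centers} b) gives $A\leq A_{u/2}(x_j)$. Then $A$ commutes with all of the nested abelian groups $A_{u'}(x_j)$, so it preserves $f_{x_j}$ and fixes $\rho(x_j)$.

It follows that for each $a\in A$ the numbers $d_{g_jag_j^{-1}}(g_jy_j)=d_a(y_j)\leq d_a(x_j)$ are bounded. By discreteness, the conjugates $g_jag_j^{-1}$ take finitely many values. Since $A$ is finitely generated, we may pass to a subsequence on which they do not depend on $j$, for any $a\in A$. Then $g_1^{-1}g_j$ centralizes $A$, so $f_x(y_j)=f_x(g_1^{-1}g_jy_j)$ is bounded. This contradicts (\ref{down}).

\section{A dimension bound}
We now use (\ref{monotone}) a second time, to show that independent invariant functions and the orbits of an abelian group occupy separate dimensions.

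\begin{theorem}\label{bound}
Let $f_1,\dots,f_m$ be convex Lipschitz functions on $\X$ that are invariant under a subgroup $\Z^r<\Gamma$. For $s$ in the cube $Q=[0,L]^m$, put $v_s=v(\sum s_if_i)$. If there is $t\in Q$ such that $v_t\neq v_s$ for all $s\in\partial Q$, then $r+m\leq n$.
\end{theorem}
\begin{proof}
The quotient $\X/\Z^r$ is homotopy equivalent to the torus $\R^r/\Z^r$, so there are smooth $\Z^r$-equivariant maps $\iota\colon\R^r\to\X$ and $\pi\colon\X\to\R^r$. Let $F=(f_1,\dots,f_m)$. We will show that for large $R$ the image of
$$
(\pi,F/R)\colon\X\to\R^r\times\R^m
$$
has nonempty interior. This map is locally Lipschitz, so it does not raise Hausdorff dimension, and the theorem follows.

Let $F^\infty=(f_1^\infty,\dots,f_m^\infty)$. Inequality (\ref{monotone}) says that
\begin{equation}\label{atinfinity}
\langle F^\infty(v_s)-F^\infty(v_t),\,t-s\rangle\geq d_\infty(v_s,v_t)^2.
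\end{equation}
By (\ref{lipschitz}) the map $s\mapsto v_s$ is Lipschitz, so the right side has a positive minimum on $\partial Q$. To pass from infinity to $\X$, define
$$
\Psi_R\colon\R^r\times Q\to\X,\qquad\Psi_R(z,s)=[\iota(z),v_s)_R.
$$
This map is $\Z^r$-equivariant because $\Z^r$ fixes each $v_s$. So the functions $F\circ\Psi_R/R$ descend to the compact space $(\R^r/\Z^r)\times Q$. For $R\geq1$ they are equicontinuous by (\ref{spread}), and as $R\to\infty$ they converge pointwise to $F^\infty(v_s)$. The convergence is therefore uniform. By (\ref{atinfinity}), we can fix $R$ and an open ball $U$ around $F^\infty(v_t)$ such that
\begin{equation}\label{inward1}
\langle F(\Psi_R(z,s))/R-b,\,t-s\rangle>0\qquad\text{for }z\in\R^r,\ s\in\partial Q,\ b\in U.
\end{equation}

Now let $(a,b)\in\R^r\times U$. The difference $\pi(\Psi_R(z,s))-z$ is $\Z^r$-invariant, hence bounded. So for a large closed ball $B$ centered at $a$,
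\begin{equation}\label{inward2}
\langle a-\pi(\Psi_R(z,s)),\,a-z\rangle>0\qquad\text{for }z\in\partial B,\ s\in Q.
\end{equation}
Consider the following two vector fields on $B\times Q$:
$$
V=\big(a-\pi\circ\Psi_R,\ F\circ\Psi_R/R-b\big),\qquad W(z,s)=(a-z,\ t-s).
$$
By (\ref{inward1}) and (\ref{inward2}), no convex combination of $V$ and $W$ vanishes on $\partial(B\times Q)$. The field $W$ has degree $\pm1$ there, since $(a,t)$ is an interior point. So $V$ has degree $\pm1$ too, and it must vanish at some $(z,s)\in B\times Q$. The map $(\pi,F/R)$ sends $\Psi_R(z,s)$ to $(a,b)$. Hence its image contains $\R^r\times U$.
\end{proof}

\section{Finishing the proofs}
\subsection{Proof of Theorem \ref{analog} b)}\label{partb}
Fix $x\in\X_{\leq\epsilon}$. Among all expressions
$$
v(f_x)=v\Big(\sum_{i=1}^mt_if_{[A_i]}\Big)
$$
with $[A_1],\dots,[A_m]$ a chain and $t_i\geq0$, choose one with $m$ least. Write $v_s=v(\sum s_if_{[A_i]})$, and take $L$ larger than $|v_t|/\kappa$ and than all the $t_i$. Let $s\in\partial[0,L]^m$. If some $s_i=0$, then $v_s\neq v_t$ by minimality of $m$ (or, when $m=1$, because $v_t\neq0$). If some $s_i=L$, then $|v_s|>|v_t|$ by (\ref{speed}). The group $A_m$ preserves every $f_{[A_i]}$ by Proposition \ref{vertex} a). So Theorem \ref{bound} applies, and together with (\ref{rank}) it gives
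$$
2m\leq\rank A_m+m\leq n.
$$

By homogeneity, $\rho(x)$ lies in the image of the standard simplex $\Delta^{m-1}$ under $s\mapsto v_s/|v_s|$. This map is Lipschitz by (\ref{lipschitz}) and (\ref{speed}). There are only countably many chains, so the image of $\rho$ has Hausdorff dimension at most $\lfloor n/2\rfloor-1$. By (\ref{rank}), this dimension is also at most $\rank_{Ab}(\Gamma)-1$. \qed

\subsection{Proof of Theorem \ref{factor} and Corollary \ref{homology}}
Let $Y=\varphi(P)$ and $D=\max_{x\in Y}d(o,x)$. The thick part of $M$ is compact, so by Theorem \ref{analog} a) there is $R>0$ such that, for all $x\in Y$, the closed $D$-ball around $[x,\rho(x))_R$ lies in $\X_{<\epsilon}$. By (\ref{spread}), this ball contains $[o,\rho(x))_R$. Move each $x\in Y$ along its ray to $[x,\rho(x))_R$, and then along a geodesic segment to $[o,\rho(x))_R$. This homotopy stays in $\X_{<\epsilon}$.

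Its final image $Y'$ is homeomorphic to the compact set $\rho(Y)\subset(\partial_\infty,\Td)$, because $\xi\mapsto[o,\xi)_R$ is continuous and injective. Topological dimension is at most Hausdorff dimension \cite[Chapter VII]{HW} and does not increase on passing to a closed subset. So $\dim Y'\leq k$ by \ref{partb}, which proves the first assertion.

It follows that $Y'$ has arbitrarily fine finite open covers whose nerves have dimension $\leq k$. Map $Y'$ to such a nerve by a partition of unity. Identify $\X$ with $\R^n$ and map the nerve to it linearly, sending each vertex to a point of the corresponding open set. If the cover is fine enough, then the image of the nerve lies in the open set $\X_{<\epsilon}$, and so does the straight line homotopy from the inclusion of $Y'$ to the composite map. This proves Theorem \ref{factor}. Every homology class is carried by a map from a finite polyhedron, so Corollary \ref{homology} follows. \qed

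\begin{thebibliography}{99}
\bibitem{A} G. Avramidi, \emph{Ends of finite volume, nonpositively curved manifolds}, arXiv:1512.01873.
\bibitem{AN} G. Avramidi and T. T. \NP, \emph{Half dimensional collapse of ends of manifolds of nonpositive curvature}, Geom. Funct. Anal. \textbf{29} (2019). Numbering refers to arXiv:1608.02185.
\bibitem{AN2} G. Avramidi and T. T. \NP, \emph{Examples of noncompact nonpositively curved manifolds}, Bull. London Math. Soc. (2021), doi:10.1112/blms.12484.
\bibitem{BGS} W. Ballmann, M. Gromov and V. Schroeder, \emph{Manifolds of nonpositive curvature}, Progress in Mathematics 61, Birkh\"auser, 1985.
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{Br} K. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.
\bibitem{CL} P.-E. Caprace and A. Lytchak, \emph{At infinity of finite-dimensional CAT(0) spaces}, Math. Ann. \textbf{346} (2010), 1--21.
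\bibitem{HI} E. Heintze and H.-C. Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. \textbf{12} (1977), 481--491.
\bibitem{H} H. Hirai, \emph{Convex analysis on Hadamard spaces and scaling problems}, arXiv:2203.03193.
\bibitem{HS} H. Hirai and K. Sakabe, \emph{Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems}, arXiv:2404.09746.
\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.
\bibitem{J} J. Jost, \emph{Convex functionals and generalized harmonic maps into spaces of nonpositive curvature}, Comment. Math. Helv. \textbf{70} (1995), 659--673.
\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. \textbf{81} (2009), 297--354.
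\end{thebibliography}

\end{document}
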